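# Almost Kähler manifolds satisfying Gray's second or third curvature condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally, in all dimensions, the almost Kähler manifolds satisfying Gray's second curvature condition. For the weaker third condition we prove a structure theorem. It is a classification when the Kähler nullity is integrable, or when the Nijenhuis tensor is nondegenerate at one point. We deduce that every complete Einstein almost Kähler manifold satisfying the third condition is Kähler.

## 1. Introduction

Let $(M^{2n},g,J)$ be a connected almost Kähler manifold with Riemann tensor $R^g$. It is of class $\mathcal{AK}_3$ if $R^g(J\cdot,J\cdot,J\cdot,J\cdot)=R^g$. It is of the smaller class $\mathcal{AK}_2$ if
$$R^g(X,Y,Z,U)-R^g(JX,JY,Z,U)=R^g(JX,Y,JZ,U)+R^g(JX,Y,Z,JU).$$

Let $D$ be the canonical Hermitian connection. Its torsion $T$ is a constant multiple of the Nijenhuis tensor. Put $E=T^{1,0}M$ and
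$$H=\{x\in E:\nabla_xJ=0\},\qquad V=H^\perp,\qquad L=\{x\in E:T(x,\cdot)=0\}.$$
The space $H$ is the *Kähler nullity*. Following [N3], we call $M$ *special* if $T(V,V)=0$. A point is *regular* if $V$, $L$ and $T(V,V)$ have constant rank near it. The regular points form a dense open set.

### Previous results

Nagy [N1] proved that, on a dense open set, an $\mathcal{AK}_2$ manifold is locally the product of a manifold with $DT=0$ and a special one. In [N2] he showed that special $\mathcal{AK}_2$ manifolds are locally 3-symmetric up to Kähler factors, and that $\mathcal{AK}_2$ implies $DT=0$. He left open the classification of almost Kähler manifolds with $DT=0$. In [N3] he extended the generic splitting to $\mathcal{AK}_3$, without determining either factor. Murphy and Nagy [MN] classified Riemannian 3-symmetric spaces, which supply homogeneous examples.

In dimension four, Apostolov, Armstrong and Drăghici [AAD1, AAD2] classified both classes, and Armstrong [Arm] treated the Einstein case.

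Goldberg's conjecture states that compact Einstein almost Kähler manifolds are Kähler. It is known for nonnegative scalar curvature [Se], for $\mathcal{AK}_2$ [N1, N2], and for four-dimensional $\mathcal{AK}_3$ manifolds [Arm, AAD2].

### The models

**Flag models.** In a complex simple Lie algebra $\mathfrak l$, choose either one simple root with coefficient 2 in the highest root, or two with coefficient 1. This defines a grading $\mathfrak l=\mathfrak l_{-2}\oplus\dots\oplus\mathfrak l_2$. Let $G$ be the adjoint real form whose Cartan involution is $(-1)^j$ on $\mathfrak l_j$. Let $S$ be the compact connected subgroup corresponding to $\mathfrak l_0$.

Write $\mathfrak l_1=E_1+E_2$ with irreducible summands, where $E_1=E_2$ in the one-root case, and put $E_3=\mathfrak l_{-2}$. Give $G/S$ the almost complex structure with $E=E_1+E_2+E_3$. The metric is $\nu_i$ times the Killing form on $E_i\oplus\bar E_i$, where
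$$\nu_1,\nu_2>0,\qquad \nu_1+\nu_2+\nu_3=0,$$
and $\nu_1=\nu_2$ in the one-root case. These spaces are almost Kähler and 3-symmetric, so they have $DT=0$.

**Twistor models.** Consider the twistor space of a Riemannian $4m$-manifold with a parallel quaternionic structure. Give it the Eells–Salamon almost complex structure and a standard submersion metric. It is almost Kähler exactly when the base is quaternionic Kähler of negative scalar curvature and the fibres have one particular radius. It is then of class $\mathcal{AK}_2$ [Mu, DM, AGI]. For $m=1$, quaternionic Kähler means self-dual Einstein.

**Siegel models.** Let $(W,\omega_0)$ be a symplectic vector space. Let $\mathfrak H$ be the Siegel space of compatible complex structures $j$ on $W$, with complex structure $\dot j\mapsto-j\dot j$. For a Kähler manifold $B$ and a holomorphic map $j:B\to\mathfrak H$, put
$$M=B\times W,\qquad \omega=\omega_B+\omega_0,\qquad J_{(b,w)}=J_B\oplus j(b).$$
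We call the model *symmetric* if $B$ is Hermitian symmetric of noncompact type and $j$ is a totally geodesic embedding. Such embeddings were classified by Satake [Sa], and the resulting spaces appear in [MN].

### New results

Factors may be absent in the following statements.

**Theorem A.** *An almost Kähler manifold is of class $\mathcal{AK}_2$ if and only if, near every point, it is isomorphic to an open subset of a product of a Kähler manifold, flag models, twistor models and a symmetric Siegel model.*

**Theorem B.** *Let $M$ be of class $\mathcal{AK}_3$.*

1. *Near every point, $M$ is isomorphic to an open subset of a product of flag models, twistor models and a special $\mathcal{AK}_3$ manifold $M'$.*
2. *Suppose that the Kähler nullity is integrable on the regular set, or that $L=0$ at one point. Then $M'$ can be taken to be a Siegel model.*

*Conversely, every Siegel model is of class $\mathcal{AK}_3$.*

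**Theorem C.** *Let $M$ be any special $\mathcal{AK}_3$ manifold. Near a regular point there is a pseudoholomorphic submersion onto a complex manifold $B$, whose fibres are Kähler products of a leaf of $V$ and a leaf of $L$. The leaves of $V$ are flat. The bundle $V$ and the 1-form $x\mapsto T(x,\cdot)|_V\in S^2V^*$ are pulled back from a Hermitian holomorphic bundle and a covariantly closed holomorphic 1-form on $B$.*

**Theorem D.** *A non-Kähler Einstein $\mathcal{AK}_3$ manifold is Ricci-flat. It satisfies $|\nabla J|^2(p)\le C_nr^{-2}$ whenever the closed ball of radius $r$ about $p$ is compact. Hence every complete Einstein $\mathcal{AK}_3$ manifold is Kähler.*

Theorem A solves the problem left open in [N2]. Theorem B extends the local classification of [AAD2] to all dimensions, since in dimension four $L=0$ wherever $T\neq0$.

Theorem D proves Goldberg's conjecture for $\mathcal{AK}_3$ in all dimensions. Its last statement fails without completeness [Arm], and also without Gray's condition [ADM].

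When the nullity is not integrable, Theorem C describes the special factor but does not list the possibilities. Section 8 shows that examples other than Siegel models then occur.

## 2. Basic identities

Tensors are extended complex multilinearly, and $\langle x,y\rangle=g(x,\bar y)$. The letters $x,y,z$ denote vectors of $E$, and $u,v,w$ denote vectors of $V$. For $F\subset E$, the real part of $F\oplus\bar F$ is written $F_{\mathbb R}$. Cyclic sums are written $\mathfrak S$.

The connection $D$ is the unique Hermitian connection with $T(E,\bar E)=0$. The condition $d\omega=0$ says that $T(E,E)\subset\bar E$ and that $N(x,y,z)=g(x,T(y,z))$ satisfies
$$\mathfrak S\,N(x,y,z)=0.\tag{1}$$
We have $\nabla=D+\kappa$, where $g(\kappa_XY,Z)=g(X,T(Y,Z))$. Thus $H=\{x:N(x,\cdot,\cdot)=0\}$ and $T(E,E)=\bar V$.

By (1), $L\subset H$ and $T(H,H)=0$. For $x\in H$ put
$$\gamma_xv=T(x,v),\qquad \gamma_x(v,w)=N(v,x,w).$$
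This bilinear form is symmetric, again by (1).

Let $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$, so that $R(x,\bar y)^*=R(y,\bar x)$ on $E$. With the same sign convention,
$$R^g(X,Y)=R(X,Y)+(D_X\kappa)_Y-(D_Y\kappa)_X+\kappa_{T(X,Y)}+[\kappa_X,\kappa_Y].\tag{2}$$

The next lemma is essentially contained in [N1, N3].

**Lemma 1.** *$M$ is $\mathcal{AK}_3$ if and only if $D_{\bar z}N=0$ for all $z$, and if and only if $R$ has type $(1,1)$. It is $\mathcal{AK}_2$ if and only if, in addition, $(D_xN)(y,\cdot,\cdot)$ is symmetric in $x,y$. On the regular set of an $\mathcal{AK}_3$ manifold,*
$$R(y,\bar z)x-R(x,\bar z)y=T(T(x,y),\bar z),\tag{3}$$
$$\mathfrak S\,R(T(x,y),z)=0,\tag{4}$$
$$D_vN=0,\qquad R(v,\bar w)\cdot N=0,\tag{5}$$
$$(D_xT)(y,v)=(D_yT)(x,v).\tag{6}$$
*Moreover, $D_{\bar z}$ preserves $H$, $D_z$ preserves $V$, and $D_v,D_{\bar v}$ preserve both.*

*Proof.* The class $\mathcal{AK}_3$ is defined by the vanishing of the $(3,1)$ part of $R^g$. For $\mathcal{AK}_2$ the $(4,0)$ part must also vanish. By (2),
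$$R^g(x,\bar y,z,z')=-(D_{\bar y}N)(x,z,z'),$$
$$R^g(x,y,z,z')=(D_xN)(y,z,z')-(D_yN)(x,z,z').$$
The first Bianchi identity of $D$, applied to $(x,y,\bar z)$, splits into (3) and $R(x,y)\bar z=(D_{\bar z}T)(x,y)$. This proves the equivalences.

Assume $\mathcal{AK}_3$. The two Bianchi identities applied to $(x,y,z)$ give (4) and $\mathfrak S(D_xT)(y,z)=0$. The Ricci identity for $N$ in the directions $\bar x,\bar y$ gives $D_{T(\bar x,\bar y)}N=0$. Hence $D_vN=0$, and (6) follows.

Differentiating $N(H,\cdot,\cdot)=0$ proves the last sentence of the lemma. In particular $[v,\bar w]\in V\oplus\bar V$, so $R(v,\bar w)\cdot N=0$. ∎

Apply (4) to $(x,v,w)$ with $x\in H$, evaluate on $u$, and use (3). This gives
$$R(v,\gamma_xw)u-R(w,\gamma_xv)u+T(\gamma_xu,T(v,w))=R(u,T(v,w))x.$$
The left side lies in $V$ and the right side in $H$. Therefore
$$R(v,\gamma_xw)u-R(w,\gamma_xv)u+T(\gamma_xu,T(v,w))=0,\tag{7}$$
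$$R(u,T(v,w))H=0.\tag{8}$$

## 3. The torsion at a point

We average the curvature and apply Nomizu's construction. Compare [CS] for this method, and [MN] for the structure of 3-symmetric Lie algebras.

**Proposition 2.** *At a regular point of an $\mathcal{AK}_3$ manifold, let $S$ be the identity component of the stabilizer of $N$ in $U(E)$. There is an $S$-invariant orthogonal splitting*
$$E=F_1\oplus\dots\oplus F_r\oplus E'$$
*for which $N$ is the direct sum of its restrictions. Each $(F_\alpha,N)$ is the tangent space of a flag model with its torsion, and $T(V\cap E',V\cap E')=0$.*

*If $E'=0$, then $S$ is the product of the isotropy groups of these flag models, and the $S$-average of $R$ is the curvature of their product.*

*Proof.* Replace $R$ by its $S$-average. This preserves (3), (4), (7), (8) and $R(v,\bar w)\cdot N=0$.

Let $\mathfrak s$ be the image of $\operatorname{Lie}S$ in $\mathfrak u(V)$. On $\mathfrak g=\mathfrak s\oplus V_{\mathbb R}$, define a bracket by the action of $\mathfrak s$ and by
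$$[X,Y]=-T(X,Y)-R(X,Y)|_V.$$
The Jacobi identity follows from (3), (4) and $S$-invariance. There is an automorphism $\vartheta$ equal to $1$ on $\mathfrak s$ and to $e^{2\pi i/3}$ on $V$. So the Killing form $\beta$ pairs $\mathfrak s$ with itself and $V$ with $\bar V$. It is negative definite on $\mathfrak s$.

**Step 1: the kernel of $\beta$.** Write $\beta(v,\bar w)=\langle bv,w\rangle$, and put $K=\ker b$ and $C=\operatorname{im}b$. Then $K_{\mathbb R}=\ker\beta$ is an ideal, so
$$R(K,\bar V)|_V=0,\qquad T(K,V)\subset\bar K.$$
For $v,w\in K$, identity (3) shows that $u=\overline{T(v,w)}$ satisfies $T(u,V)=0$. By (1), $|u|^2=N(u,v,w)=0$. Thus $T(K,K)=0$.

The form $N(bu,v,w)=-\beta(u,[v,w])$ is alternating. Hence $N(C,K,V)=0$, and (1) gives $N(K,C,C)=0$. So $\mathfrak a=\mathfrak s\oplus C_{\mathbb R}$ is a subalgebra. It has a representation with nondegenerate trace form, namely $\mathfrak g$. It is therefore reductive [Bo, §6.4, Prop. 5].

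**Step 2: the simple ideals.** The centre of $\mathfrak a$ is $\vartheta$-stable. If $c\in C$ is central, then $\operatorname{ad}c$ is nilpotent on $\mathfrak g^{\mathbb C}$ and commutes with $\operatorname{ad}\mathfrak a$. So $\beta(c,\mathfrak a)=0$ and $c=0$. Thus the centre lies in $\mathfrak s$.

Extend $\omega$ by zero on $\mathfrak s$. By (1) and invariance, it is a 2-cocycle on $\mathfrak a$ with kernel $\mathfrak s$. Whitehead's lemma gives $\zeta\in[\mathfrak a,\mathfrak a]$ with $\omega=\beta(\zeta,[\cdot,\cdot])$, and $\mathfrak s$ is the centralizer of $\zeta$.

Hence each simple ideal $\mathfrak a_\alpha$ meets $\mathfrak s$ in a nonzero subalgebra $\mathfrak s_\alpha$, and so is $\vartheta$-stable. We obtain
$$\mathfrak a_\alpha=\mathfrak s_\alpha\oplus(C_\alpha)_{\mathbb R},\qquad C=\bigoplus C_\alpha.$$
This sum is $\omega$-orthogonal, hence orthogonal.

Denote by $F_\alpha$ those $C_\alpha$ with $[C_\alpha,C_\alpha]\ne0$, and let $C_0$ be the sum of the others. Since $[V,\bar K]=[\bar V,K]=0$, the nonzero space $[F_\alpha,F_\alpha]$ commutes with $K$ and $\bar K$. By simplicity, so does $\mathfrak a_\alpha$. Thus $\mathfrak a_\alpha$ is a direct factor of $\mathfrak g$.

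**Step 3: these factors are flag models.** The algebra $\mathfrak s_\alpha$ is the centralizer in $\mathfrak a_\alpha$ of a nonzero element of $\mathfrak s_\alpha$. So it has nonzero centre and contains a compactly embedded Cartan subalgebra. Consequently $\mathfrak l=\mathfrak a_\alpha^{\mathbb C}$ is simple, and $\vartheta$ is inner on it.

By Kac's classification [He, Ch. X, Thm. 5.15], $\vartheta$ is given by integers $s_i\ge0$ on the extended Dynkin diagram with $\sum m_is_i=3$, where the $m_i$ are the marks. At least two $s_i$ are nonzero, because the fixed algebra has a centre.

If the support consists of two nodes of mark 1, we get a Hermitian symmetric pair. This is excluded by $[F_\alpha,F_\alpha]\neq0$. The remaining supports have marks $(1,2)$ or $(1,1,1)$. They give the gradings of Section 1, with
$$F_\alpha=\mathfrak l_1\oplus\mathfrak l_{-2}=E_1+E_2+E_3.$$

The alternating form $\phi=-\beta(\cdot,[\cdot,\cdot])$ is nonzero on $E_1\times E_2\times E_3$. Up to order, it vanishes on all other triples of summands. By irreducibility,
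$$T(E_i,E_j)=\bar E_k\quad\text{for }\{i,j,k\}=\{1,2,3\}.\tag{9}$$
Schur's lemma gives $g=\nu_i\beta$ on $E_i\oplus\bar E_i$. Together with (1), this yields
$$N(x,\cdot,\cdot)=\nu_i\,\phi(x,\cdot,\cdot)\quad(x\in E_i),\qquad \nu_1+\nu_2+\nu_3=0.\tag{10}$$

A Cartan involution fixing $\mathfrak s_\alpha$ acts on $E_i$ by $-\operatorname{sign}\nu_i$ and preserves $\phi$. So exactly one $\nu_i$ is negative. In the one-root case it is $\nu_3$. In the other case we arrange this by choosing which of the three nodes is the affine one. This is a flag model.

**Step 4: $\gamma_xF_\alpha=0$ for $x\in H$.** Simplicity gives $\mathfrak s_\alpha^{\mathbb C}=[F_\alpha,\bar F_\alpha]$. So the grading element is the restriction to $V$ of a sum $Y$ of operators in $R(F_\alpha,\bar F_\alpha)$.

The operator $Y$ annihilates $N$, and it kills $H$ by (8) and (9). Therefore
$$\gamma_x(Yv,w)+\gamma_x(v,Yw)=0.$$
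The eigenvalues of $Y$ are $1,-2$ on $F_\alpha$ and $0$ on its complement. Adding $1$ or $-2$ to any of these never gives zero. Hence $\gamma_x(F_\alpha,V)=0$.

**Step 5: $T(C_0,K)=0$.** For $c\in C_0$, the form $N(\cdot,c,\cdot)$ is symmetric on $K$ by (1). Hence
$$\langle T(\bar c,T(v,c)),v\rangle=-|T(v,c)|^2\qquad(v\in K).\tag{11}$$

Fix $x\in H$, and take $u$ in $C_0$ or in $K$. Let $c$ be the $C_0$-component of $\overline{\gamma_xu}$, so that $T(\gamma_xu,\cdot)=T(\bar c,\cdot)$ on $\bar K$. We claim that $T(c,K)=0$. Use (7) with $v\in K$ and $w=c$.

- If $u\in C_0$, the $K$-component of (7) is $T(\bar c,T(v,c))=0$. The claim follows from (11).
- If $u\in K$, then (3) turns (7) into
$$T(\gamma_xv,T(u,c))+T(\bar c,T(v,c))=0.$$
Taking $v=u$ and using (11) gives $T(u,c)=0$. Then (11) gives $T(v,c)=0$ for every $v\in K$.

Now let $c'\in C_0$ be orthogonal to $\{c\in C_0:T(c,K)=0\}$. The claim and Step 4 give $N(c',H,V)=0$. Also $N(c',V,V)=0$, because $T(V,V)$ has no $\bar C_0$-component. So $c'\in H\cap V=0$, which proves Step 5.

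Put $E'=K\oplus C_0\oplus H$. We have shown that $T(F_\alpha,F_\alpha^\perp)=0$, that $T(F_\alpha,F_\alpha)=\bar F_\alpha$, and that $T$ vanishes on $K\oplus C_0$. By (1), $N$ is the asserted direct sum.

If $E'=0$, the centre and the remaining ideals of $\mathfrak a$ lie in $\mathfrak s$ and act trivially on $V$. They therefore vanish, which proves the last assertion. ∎

## 4. Proof of Theorem B(1)

**Splitting at every point.** On the regular set put $F=\bigoplus F_\alpha$, so that $\bar F=T(V,V)$. By Lemma 1, $(D_XT)(v,w)=0$ for every $X$. For sections $v,w$ of $F$ it follows that
$$D_X(T(v,w))\in T(E,F)=\bar F.$$
Thus $F$ and $N|_F$ are $D$-parallel on the regular set.

Using a unitary frame $(e_j)$ of $E$, define
$$\langle\Phi x,y\rangle=\sum_{j,k}N(x,e_j,e_k)\overline{N(y,e_j,e_k)},\qquad \tilde N(x,y,z)=N(x,\Phi y,\Phi z).$$
The tensor $\tilde N$ is smooth on all of $M$. Since $\operatorname{im}\Phi=V$, on the regular set it depends only on $N|_F$. It is therefore parallel there, and by density everywhere.

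Its kernel in the first argument extends $E'$ to a parallel subbundle on $M$. By continuity, $N$ is a direct sum everywhere. So $F_{\mathbb R}$ and $E'_{\mathbb R}$ are $\nabla$-parallel. The local de Rham theorem gives $M=Z\times M'$, where $M'$ is special, while $Z$ has $DT=0$ and $E'=0$.

**The factor $Z$.** The local holonomy of $D$ on $Z$ lies in $S$. Hence the $F_\alpha$ extend to parallel subbundles, and $Z$ splits accordingly. We may assume that there is only one factor.

The $E_i$ and the averaged curvature $R_0$ also extend to parallel objects. The difference $P=R-R_0$ is a real $(1,1)$-form with values in $\mathfrak s$. By (3),
$$P(x,\bar y)z=P(z,\bar y)x.$$
Let $\mathcal P$ be the $S$-module of all tensors with these properties.

If $\mathcal P=0$, then $DT=DR=0$, and both tensors agree with those of the flag model. So $Z$ is locally isomorphic to that model [KN, Ch. VI, Thm. 7.4].

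Suppose $\mathcal P\ne0$. For $P\in\mathcal P$ and $x\in E_i$, the symmetry shows that $P(x,\bar y)$ kills each summand different from $E_i$. It also annihilates $T$. If there were three distinct summands, (9) would give $P=0$. So $E_1=E_2$. By the same argument $P(E_3,\cdot)=0$, and every $P(x,\bar y)$ kills $E_3$.

Let $\mathcal C\subset\operatorname{End}E_1$ be the commutant of all the operators $P(x,\bar y)$ with $P\in\mathcal P$. It is a $*$-algebra normalized by $S$. For $a,a'\in\mathcal C$ and $x,z\in E_1$,
$$aa'P(x,\bar y)z=P(ax,\bar y)a'z=a'aP(x,\bar y)z.$$
The vectors $P(x,\bar y)z$ span $E_1$, by irreducibility. So $\mathcal C$ is commutative. The connected group $S$ fixes its minimal idempotents, and hence $\mathcal C=\mathbb C$.

By Schur's lemma, the bilinear forms on $E_1$ annihilated by all $P(x,\bar y)$ form a space of dimension at most one. By (9), the map $e\mapsto N(e,\cdot,\cdot)$ embeds $E_3$ in this space. Thus $\dim E_3=1$.

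**Identification with a twistor space.** This step parallels the nearly Kähler case [N4]. Call the integrable distribution $(E_3)_{\mathbb R}$ vertical, and call $(E_1)_{\mathbb R}$ horizontal.

For vertical $U$, let $T_U=T(U,\cdot)$ act on the horizontal space. It anticommutes with $J$ and satisfies $T_{JU}=-JT_U$. It is skew by (10). By Schur's lemma, $T_U^2=-c|U|^2$ for a constant $c>0$. So $J$ and the $T_U$ span a $D$-parallel quaternionic structure $\mathcal Q$.

For horizontal $X$, the horizontal part of $[U,X]$ is $D_UX-T_UX$. Hence the horizontal metric and $\mathcal Q$ descend to the local leaf space. For horizontal $X,Y$, the vector $\kappa_XY$ is vertical. So $D$ induces the Levi-Civita connection of the leaf space, and $\mathcal Q$ is parallel there.

Consider the map $p\mapsto J_p\in\mathcal Q$ into the twistor space. It sends horizontal curves to horizontal curves, because $DJ=0$. Its vertical derivative is the homothety
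$$U\mapsto-[T_U,J]=2JT_U.$$
This homothety carries $J$ to the Eells–Salamon structure $\dot J\mapsto-J\dot J$. So $Z$ is locally an almost Kähler twistor space, that is, a twistor model. ∎

## 5. Special manifolds and the proof of Theorem C

We work on the regular set of a special $\mathcal{AK}_3$ manifold. Put $\gamma_v=0$. The kernel of $x\mapsto\gamma_x$ is then $V\oplus L$, and the forms $\gamma_x$ have no common kernel in $V$.

Define $A_x:H\to V$ by $A_xy=(D_xy)_V$. Then $A_v=0$ and $(D_{\bar x}v)_H=-A_x^*v$. For $x,z\in H$ we have
$$\gamma_zA_x=\gamma_xA_z,\tag{12}$$
$$\gamma_{A_x^*v}\,w=\gamma_{A_x^*w}\,v,\tag{13}$$
$$R(v,\bar w)x=R(x,\bar w)v=-A^*_{A_x^*w}\,v.\tag{14}$$

Identity (12) is (6) paired with a vector of $H$. Identity (13) is $(D_{\bar x}T)(v,w)=0$. The first equality in (14) is (3), and it shows that this vector lies in $H$. For the second, Lemma 1 gives
$$R(x,\bar w)v\equiv-D_{[x,\bar w]}v\pmod V.$$
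Only the $\bar H$-component of $[x,\bar w]$ contributes, and that component is $-\overline{A_x^*w}$.

Note also that (12) gives $A_l=0$ for $l\in L$.

**Proposition 3.** *$R(v,\bar w)=0$ for all $v,w\in V$.*

*Proof.* **Step 1: diagonalization.** By (3), the restriction of $R$ to $V$ is a Kähler curvature tensor. By (4), $R(v,\gamma_xw)=R(w,\gamma_xv)$. Let $\rho$ be any operator $R(u,\bar u')$. Pair symmetry on $V$, followed by $\rho\cdot N=0$, gives
$$\gamma_x(\rho v,w)=\gamma_x(v,\rho w)=-\tfrac12\gamma_{\rho x}(v,w).\tag{15}$$
Let $\rho'$ be a second such operator. Applying (15) to $\gamma_{\rho x}$ and then to $\gamma_x$ gives
$$\gamma_x(\rho\rho'v,w)=\gamma_x(\rho v,\rho'w)=\gamma_x(\rho'\rho v,w).$$
So these operators commute on $V$. The family is closed under adjoints, so it has a common unitary eigenbasis $(e_a)$.

For $a\neq b$, the vector $R(e_a,\bar w)e_b=R(e_b,\bar w)e_a$ must vanish. Thus the only possibly nonzero components of $R$ on $V$ are $k_a=\langle R(e_a,\bar e_a)e_a,e_a\rangle$.

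Suppose that some $k_a$ is nonzero at a point. It is then a simple eigenvalue of $R(e_a,\bar e_a)|_V$, so this common eigenline varies smoothly nearby. We get a local unit section $e$ of $V$ such that $\rho=R(e,\bar e)$ satisfies
$$\rho v=k\,\theta(v)e,\qquad k\ne0,\qquad\theta=\langle\cdot,e\rangle.$$
We derive a contradiction.

**Step 2: structure equations.** By (15), $\gamma_x(e,v)=0$ for $v\perp e$. So the $(1,0)$-form $\chi=N(e,\cdot,e)$ is nonzero. Write $\chi=f\psi$, where $f>0$ and $\psi=\langle\cdot,h\rangle$ for a unit section $h$ of $H$.

By (15), $\gamma_{\rho x}=-2k\chi(x)\,\theta\otimes\theta$. In particular $\chi\circ\rho=-2k\chi$. Since $\rho$ is self-adjoint,
$$\rho h=-2kh,\qquad \gamma_h=f\,\theta\otimes\theta.$$

Take $z=h$ in (12) and pair with $e$. This gives $A_x^*e=0$ for $x\perp h$. Identity (14) now reads $2kh=\overline{\psi(A_h^*e)}\,A_h^*e$. So $A_h^*e=qh$ for a nowhere vanishing function $q$.

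For sections $x$ of $H$ and $v\perp e$ of $V$, differentiate $N(e,x,v)=0$ along $\bar z$:
$$\gamma_x((D_{\bar z}e)_V,v)+\chi(x)\,\theta(D_{\bar z}v)=0.$$
Taking $x=h$ gives $\theta(D_{\bar z}v)=0$, that is, $D_ze\perp v$. The first term then vanishes for all $x$ and all $v\perp e$, so $(D_{\bar z}e)_V\in\mathbb Ce$. Therefore
$$De=\varphi\otimes e-q\,\bar\psi\otimes h$$
for an imaginary 1-form $\varphi$. It follows that
$$D\theta=-\varphi\otimes\theta-\bar q\,\psi\otimes\psi,\qquad D\chi=(DN)(e,\cdot,e)+2\varphi\otimes\chi+q\,\bar\chi\otimes\theta.$$
The term $(DN)(e,\cdot,e)$ is symmetric by (6). Also $\theta\circ T=\bar\chi\wedge\bar\theta$ and $\chi\circ T=0$. Hence
$$d\theta=-\varphi\wedge\theta+\bar\chi\wedge\bar\theta,\qquad d\chi=2\varphi\wedge\chi+q\,\bar\chi\wedge\theta.\tag{16}$$

**Step 3: the system (16) is inconsistent.** The forms $\theta,\bar\theta,\chi,\bar\chi$ are linearly independent. From $d^2\theta=0$ we get $(d\varphi-\chi\wedge\bar\chi)\wedge\theta=0$. The 2-form in parentheses is imaginary, so
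$$d\varphi=\chi\wedge\bar\chi+c\,\theta\wedge\bar\theta$$
for a real function $c$. Next,
$$0=d^2\chi=(2c-|q|^2)\,\chi\wedge\theta\wedge\bar\theta+(dq-5q\varphi)\wedge\bar\chi\wedge\theta.$$
Thus $2c=|q|^2$, and $dq/q=5\varphi+q_1\theta+q_2\bar\chi$ for some functions $q_1,q_2$.

By (16), both $\theta\wedge\bar\theta$ and $\chi\wedge\bar\chi$ are closed. So $d^2\varphi=0$ gives $d|q|^2\wedge\theta\wedge\bar\theta=0$, which means $q_2=0$. Finally,
$$0=d(dq/q)\equiv5\,\chi\wedge\bar\chi\pmod{\theta,\bar\theta}.$$
This is a contradiction.

**Step 4: conclusion.** Every $\rho=R(v,\bar v)$ therefore vanishes on $V$. By (15), $\rho H\subset L$. By (14), $\rho L=0$. A self-adjoint operator with square zero vanishes, and polarization finishes the proof. ∎

**Lemma 4.** *We have $A_x^*V\subset L$ for all $x$. The distribution $H_{\mathbb R}$ is integrable if and only if $A$ is symmetric on $H$, and if and only if $A=0$.*

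*Proof.* By (14) and Proposition 3, $A_z=0$ whenever $z=A_x^*v$. Then (12) gives $\gamma_zA_x=0$.

By (13), the form $\gamma_{A_x^*v}(w,u)$ is symmetric in $v,w,u$. It vanishes for $w\in\operatorname{im}A_x$, and also for $v\perp\operatorname{im}A_x$. So it is zero, and $A_x^*v\in L$.

Thus $A_xy=0$ if $x\in L$ or if $y\perp L$. Such a tensor is symmetric only if it is zero. Finally, for sections $x,y$ of $H$ we have $[x,\bar y]\in H\oplus\bar H$ and $[x,y]\equiv A_xy-A_yx \pmod H$. ∎

By (14) and Proposition 3, $R(y,\bar v)V=0$ for every $y$. Taking adjoints,
$$R(v,\bar y)E\subset H.\tag{17}$$

*Proof of Theorem C.* Let $D^V$ be the projected connection on $V$, and regard $\gamma$ as an $S^2V^*$-valued $(1,0)$-form. By Lemma 4, $(D_Xv)_H\in L$. Hence
$$(D_X\gamma)_y(v,w)=(D_XN)(v,y,w).$$
Lemma 1 and $\gamma\circ T=0$ now give
$$d^{D^V}\gamma=0.\tag{18}$$
So the components of $\gamma$ generate a differential ideal. In particular, $(V\oplus L)_{\mathbb R}$ is integrable. Let $B$ be its local leaf space.

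The curvature of $D^V$ has type $(1,1)$. On $(x,\bar y)$ it differs from the $V$-block of $R(x,\bar y)$ by a multiple of $A_xA_y^*$. If $x\in V\oplus L$, then $A_x=0$, and
$$R(x,\bar y)v=R(v,\bar y)x\in H$$
by (3) and (17). So this curvature is horizontal, and $(V,D^V)$ descends locally to $B$.

By (18), $\gamma$ descends too. Its components span the $(1,0)$-forms of an almost complex structure on $B$. This structure is integrable by (18) and the Newlander–Nirenberg theorem. The descended bundle is holomorphic because its curvature has type $(1,1)$, and $\gamma$ is holomorphic by (18).

The fibres are Kähler, because $T$ vanishes on $V\oplus L$. They split as products, because $V$ is parallel along them. The leaves of $V$ are flat by Proposition 3. ∎

## 6. Proofs of Theorem B(2) and Theorem A

**Siegel models are $\mathcal{AK}_3$.** Take the Levi-Civita connection on $TB$ and the connection $d-\frac12j\,dj$ on the trivial bundle $W$ over $B$. Pull their sum back to $B\times W$. The result is a Hermitian connection, and the only nonzero component of its torsion is
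$$T(X,U)=-\tfrac12\,j\,dj(X)U\qquad(X\in TB,\ U\in W).$$
Since $dj(JX)=-j\,dj(X)$, this torsion has no $(1,1)$ part. So the connection is $D$.

Its curvature is $R^B\oplus(-\frac14dj\wedge dj)$, which has type $(1,1)$. By Lemma 1, the model is $\mathcal{AK}_3$. The formula for $T$ also shows that $DT=0$ exactly when $j$ is totally geodesic.

**Extension across the singular set.** A tensor $s$ with $D_{\bar z}s=0$ for all $z$ satisfies
$$\operatorname{tr}D^2s=-\Theta\cdot s,\qquad\Theta=\sum_kR(e_k,\bar e_k).\tag{19}$$
By Aronszajn's theorem [Aro], such a tensor is identically zero if it vanishes to infinite order at a point. (Unique continuation was used for $N$ in dimension four in [AAD2].)

Apply this to the top exterior power of the map $x\mapsto T(x,\cdot)$. If $L=0$ at one point, then $L=0$ on the whole regular set. So under either hypothesis of B(2), Lemma 4 gives $A=0$ on the regular set of $M'$. There $V$ and $H$ are $D$-parallel.

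On $M'$, let $k$ be the maximal rank of $N:E\to\Lambda^2E^*$. Put
$$s=\Lambda^kN\in\Lambda^kE^*\otimes\Lambda^k(\Lambda^2E^*).$$
By unique continuation, the rank is $k$ on the whole regular set. On that set, $s$ and all its covariant derivatives have their $\Lambda^kE^*$-factor in the parallel line $\Lambda^k(\operatorname{Ann}H)$.

At an arbitrary point, some derivative $D^ms$ is nonzero. Contracting its other factors gives a smooth nonvanishing local section of $\Lambda^kE^*$, which lies in that line on a dense set. This section is decomposable by continuity, so it extends $H$ smoothly.

Thus $V\oplus H$ extends to a parallel splitting on all of $M'$. The relations
$$T(V,V)=T(H,H)=0,\qquad T(E,E)\subset\bar V,$$
together with (17) and (18), persist by continuity.

**Construction of coordinates.** On $V_{\mathbb R}$ put $\tau_X=T(X,\cdot)$ and $\nabla'=D-\tau$. By (18), $d^D\tau=0$. The $V$-component of (3), together with (17), gives
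$$R(x,\bar y)v=\tau_{\bar y}\tau_xv=-[\tau_x,\tau_{\bar y}]v.$$
Also $[\tau_x,\tau_y]=0$. Hence $\nabla'$ is flat. Let $W$ be its space of local parallel sections.

For $U\in W$ we have $D_XU=T(X,U)$, and so $[U,X]=D_UX$ for every $X$. Therefore $U$ preserves $g$, $J$ and $H$. Moreover, $[U,U']=T(U,U')=0$ for $U,U'\in W$. Since these are commuting symplectic vector fields, $\omega_0(U,U')=\omega(U,U')$ is constant.

Let $B$ be a leaf of $H_{\mathbb R}$. It is Kähler, because $T(H,H)=0$. The flows of $W$ identify $M'$ locally with $B\times W$, with $\omega=\omega_B+\omega_0$ and $J=J_B\oplus j(b)$.

Finally, $dj=\nabla'J=2J\tau$ and $\tau_{JX}=-J\tau_X$. So $j$ is holomorphic. This proves Theorem B. ∎

**Proof of Theorem A.** All the listed factors are $\mathcal{AK}_2$, and hence so are their products.

Conversely, let $M$ be $\mathcal{AK}_2$, and apply B(1). On the regular set of $M'$, for $x,y\in H$,
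$$(D_xN)(y,\cdot,\cdot)=-N(A_xy,\cdot,\cdot).$$
By Lemma 1 this is symmetric in $x,y$. So $A$ is symmetric, and $A=0$ by Lemma 4. Also $(D_xN)(v,\cdot,\cdot)=(D_vN)(x,\cdot,\cdot)=0$. Thus $DN=0$.

By B(2), $M'$ is locally a Siegel model, and $j$ is totally geodesic. The parallel distribution $\ker dj$ splits off a Kähler factor. On the remaining factor of $B$, the map $j$ is a local affine isomorphism onto a totally geodesic complex submanifold of $\mathfrak H$. That factor is therefore an open subset of a Hermitian symmetric space of noncompact type, and the model is symmetric. ∎

## 7. Proof of Theorem D

Define Hermitian forms
$$\Psi(x,\bar y)=\sum_{j,k}N(e_j,x,e_k)\overline{N(e_j,y,e_k)},$$
$$Q(x,\bar y)=\sum_{j,k}N(e_j,x,e_k)\overline{N(e_k,y,e_j)}.$$
We identify Hermitian forms with self-adjoint operators. By (1), $\Phi=2\Psi-2Q$.

Formula (2) gives
$$\operatorname{Ric}(x,\bar y)=\sum_k\langle R(x,\bar e_k)e_k,y\rangle+\tfrac12\Phi(x,\bar y)-\Psi(x,\bar y).$$
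By (3), the sum equals $(\Theta-\frac12\Phi)(x,\bar y)$. By the conjugate of (3), it also equals $\operatorname{tr}_ER(x,\bar y)-Q(x,\bar y)$. Therefore
$$\operatorname{Ric}=\Theta-\Psi=\operatorname{tr}_ER-2Q.\tag{20}$$
Now suppose that $\operatorname{Ric}=\lambda g$ and that $M$ is not Kähler.

**There are no flag or twistor factors.** This follows from [N1, Thm. 1.2], but here is a direct proof. On such a factor, (10) shows that $Q$ acts on $E_i$ by a scalar $q_i$ with
$$\nu_iq_i=-\nu_1\nu_2\nu_3\,c_i,\qquad c_i>0.$$
Take the trace of (4) on $E_1\times E_2\times E_3$ and use (20). This gives
$$0=\sum_i\nu_i(\lambda+2q_i)=-2\nu_1\nu_2\nu_3(c_1+c_2+c_3),$$
which is impossible. So $M$ is special.

**The metric is Ricci-flat.** Choose a regular point where $V\ne0$, and a nonzero $v\in V$. Then $Q(v,\bar v)=0$ because $T(V,V)=0$, and $R(v,\bar v)=0$ by Proposition 3. By (20), $\lambda=0$.

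**The estimate.** We now have $\Theta=\Psi\geq0$. Put $f=|N|^2=\operatorname{tr}\Psi$, which is a constant multiple of $|\nabla J|^2$. Choose a unitary frame diagonalizing $\Psi$, with eigenvalues $\psi_i$. By (19),
$$\tfrac12\Delta f=|DN|^2+\sum_{i,j,k}(\psi_i+\psi_j+\psi_k)\,|N(e_i,e_j,e_k)|^2\ \ge\ 2\operatorname{tr}\Psi^2\ \ge\ \frac2nf^2.$$
Here $\Delta=\operatorname{tr}D^2$ is the Riemannian Laplacian on functions, since $\kappa$ is trace-free.

Suppose that $f(p)>0$ and that the closed ball $\bar B(p,r)$ is compact. Put $\eta=r^2-d(p,\cdot)^2$. The function $\eta^2f$ attains its maximum over the ball at an interior point. By Calabi's barrier argument [Ca], we may treat $\eta$ as smooth there.

We have $|\nabla\eta|^2\le4r^2$, and Laplacian comparison gives $\Delta\eta\ge-4n$. At the maximum, $\nabla f/f=-2\nabla\eta/\eta$, so
$$0\ge\Delta\log(\eta^2f)\ge\frac4nf-\frac{24r^2}{\eta^2}-\frac{8n}{\eta}.$$
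It follows that $f(p)\le2n(n+3)r^{-2}$.

If $M$ were complete, letting $r\to\infty$ would give $N=0$, contrary to our assumption. ∎

## 8. The hypothesis in Theorem B(2) is needed

Take $a,b>0$ with $a^2+b^2=1$, and put $c=3+a^2$. Use complex coordinates $(z,t,w)$ on the region where $\operatorname{Re}z>0$ and $h=1-c|w|^2>0$. Set
$$\psi=\frac{dz}{z+\bar z},\qquad\varphi=\tfrac12(\psi-\bar\psi),$$
$$\theta=dt+t\varphi+aw\psi-b\bar t\,\bar\psi,\qquad \eta=dw+3w\varphi-at\bar\psi.$$
Direct differentiation gives
$$d\psi=2\varphi\wedge\psi,\qquad d\theta=-\varphi\wedge\theta-a\,\psi\wedge\eta+b\,\bar\psi\wedge\bar\theta,$$
$$d\eta=-3\varphi\wedge\eta+a\,\bar\psi\wedge\theta+cw\,\psi\wedge\bar\psi.$$

Declare $\theta,\eta,\psi$ to be of type $(1,0)$. These equations show that
$$\omega=i(\theta\wedge\bar\theta+\eta\wedge\bar\eta+h\,\psi\wedge\bar\psi)$$
is closed, and that $N=b\,\theta\otimes(\psi\wedge\theta)$.

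For a $(1,0)$-form $\alpha$ we have $(D_{\bar x}\alpha)(y)=d\alpha(\bar x,y)$. Hence
$$D_{\bar x}\theta=-\varphi(\bar x)\theta,\qquad D_{\bar x}\psi=2\varphi(\bar x)\psi,$$
and so $D_{\bar x}N=0$. This six-manifold is therefore special $\mathcal{AK}_3$, with $V=\mathbb C\partial_t$.

In a Siegel model, the $W$-directions form a $D$-parallel distribution containing $V$, and $|N|$ is constant along it. In our example,
$$D_{\bar x}\partial_t\equiv-a\bar\psi(\bar x)\,\partial_w\pmod V,$$
so every parallel distribution containing $V$ also contains $\partial_w$. But $|N|^2=2b^2/h$ is not constant in $w$ on any open set. So no open subset of this manifold is isomorphic to an open subset of a Siegel model.

## References

- **[AGI]** B. Alexandrov, G. Grantcharov, S. Ivanov, *Curvature properties of twistor spaces of quaternionic Kähler manifolds*, J. Geom. 62 (1998), 1–12.
- **[AAD1]** V. Apostolov, J. Armstrong, T. Drăghici, *Local rigidity of certain classes of almost Kähler 4-manifolds*, Ann. Global Anal. Geom. 21 (2002), 151–176.
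- **[AAD2]** V. Apostolov, J. Armstrong, T. Drăghici, *Local models and integrability of certain almost Kähler 4-manifolds*, Math. Ann. 323 (2002), 633–666.
- **[ADM]** V. Apostolov, T. Drăghici, A. Moroianu, *A splitting theorem for Kähler manifolds whose Ricci tensors have constant eigenvalues*, Internat. J. Math. 12 (2001), 769–789.
- **[Arm]** J. Armstrong, *An ansatz for almost-Kähler, Einstein 4-manifolds*, J. reine angew. Math. 542 (2002), 53–84.
- **[Aro]** N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.
- **[Bo]** N. Bourbaki, *Lie Groups and Lie Algebras*, Chapter I.
- **[Ca]** E. Calabi, *An extension of E. Hopf's maximum principle with an application to Riemannian geometry*, Duke Math. J. 25 (1958), 45–56.
- **[CS]** R. Cleyton, A. Swann, *Einstein metrics via intrinsic or parallel torsion*, Math. Z. 247 (2004), 513–528.
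- **[DM]** J. Davidov, O. Muškarov, *Twistor spaces with Hermitian Ricci tensor*, Proc. Amer. Math. Soc. 109 (1990), 1115–1120.
- **[He]** S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.
- **[KN]** S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry I*, Interscience, 1963.
- **[MN]** T. Murphy, P.-A. Nagy, *3-symmetric spaces, Ricci solitons, and homogeneous structures*, arXiv:2501.07864.
- **[Mu]** O. Muškarov, *Structures presque hermitiennes sur des espaces twistoriels et leurs types*, C. R. Acad. Sci. Paris 305 (1987), 307–309.
- **[N1]** P.-A. Nagy, *Torsion in almost Kähler geometry*, arXiv:math/0301069.
- **[N2]** P.-A. Nagy, *The structure of $\mathcal{AK}_2$-manifolds*, arXiv:math/0301228.
- **[N3]** P.-A. Nagy, *Algebraic reduction of certain almost Kähler manifolds*, arXiv:math/0302281.
- **[N4]** P.-A. Nagy, *Nearly Kähler geometry and Riemannian foliations*, Asian J. Math. 6 (2002), 481–504.
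- **[Sa]** I. Satake, *Holomorphic imbeddings of symmetric domains into a Siegel space*, Amer. J. Math. 87 (1965), 425–461.
- **[Se]** K. Sekigawa, *On some compact Einstein almost Kähler manifolds*, J. Math. Soc. Japan 39 (1987), 677–684.
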